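\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathbf U}
\newcommand{\Udot}{\dot{\mathbf U}}
\newcommand{\B}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\tilde K}
\newcommand{\lad}{\lambda}
\newcommand{\fus}{\natural}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\KP}{\mathrm{KP}}

\begin{document}

\title[PBW bases by orthogonal projection]{PBW bases for modified quantum groups by orthogonal projection}
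\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 17B37}
\keywords{Quantum groups, PBW basis, canonical basis, Gram--Schmidt process}

\begin{abstract}
We give a short proof of Wang's theorem that a limit construction in tensor products of lowest and highest weight modules defines an isometry from $\U^+\otimes\U^-$ onto $\Udot\one_\zeta$, for a quantum group of arbitrary type. We show that this map is multiplication followed by the Gram--Schmidt process, so that the theorem comes down to the continuity of matrix inversion. In finite type this recovers the orthogonal PBW basis of $\Udot$ and the unitriangular expansion of the canonical basis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\U$ be a quantum group and $\Udot$ its modified form. In finite type the halves $\U^\pm$ have orthogonal PBW bases, in which their canonical bases expand unitriangularly \cite{Lu90, Lu93}. Wang \cite{Wa21} carried this picture over to $\Udot$.

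His main theorem \cite[Theorem 2.8]{Wa21} holds in arbitrary type. Given $x\in\U^+$, $y\in\U^-$ and a weight $\zeta$, there is exactly one element $x\fus_\zeta y\in\Udot\one_\zeta$ whose value on the vector $\xi_{-\lad}\otimes\eta_{\lad+\zeta}\in{}^\omega L(\lad)\otimes L(\lad+\zeta)$ approaches $x\xi_{-\lad}\otimes y\eta_{\lad+\zeta}$ as $\lad\to\infty$, and
\[
\cF_\zeta\colon \U^+\otimes\U^-\longrightarrow\Udot\one_\zeta,\qquad x\otimes y\mapsto x\fus_\zeta y,
\]
is a linear isomorphism preserving the bilinear forms. The PBW basis of $\Udot$ is the image under these maps of the tensor product of the PBW bases of $\U^\pm$.

\subsection{}

Our purpose is to give a simpler proof of this theorem. It rests on a description of $\cF_\zeta$ which involves neither a limit nor a recursion:
\begin{quote}
\emph{For homogeneous $x$ and $y$, the element $x\fus_\zeta y$ is the component of $xy\one_\zeta$ orthogonal to all products $x'y'\one_\zeta$ of smaller total degree.}
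\end{quote}
The reason is that the corresponding statement holds exactly in each tensor product. Indeed, $x\xi_{-\lad}\otimes y\eta_{\lad+\zeta}$ differs from $xy(\xi_{-\lad}\otimes\eta_{\lad+\zeta})$ by terms of smaller degree, and it is orthogonal to all such terms. The form on $\Udot\one_\zeta$ is the limit of the forms on the tensor products, and an orthogonal projection depends continuously on the form.

\subsection{}

The proof in \cite{Wa21} starts from explicit formulas for the action of $E_i$ and $F_i$ on the tensor product. It develops a calculus of standard sequences, and builds $\cF_\zeta$ and $\cF_\zeta^{-1}$ by two separate recursions. For uniqueness it uses the fact that $(u,u)\ne0$ for $0\neq u\in\Udot$. The shortest earlier argument known to us is that of Brundan, Wang and Webster for quasi-split $\imath$quantum groups, which include quantum groups as the diagonal case; see \cite[Theorem 5.12]{BWW25}, and \cite[Theorem 2.1]{BWW23} for split rank one. They define the inverse map by a recursion involving Lusztig's skew derivations, and then check the limit property and the isometry by two inductive computations.

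Here the map is unitriangular by definition, and one application of Cramer's rule gives both the limit property and the isometry. No coefficient of the action on the tensor product is computed, and the nondegeneracy of the form on $\Udot$ comes out of the proof. Like the earlier proofs, ours uses Lusztig's description of the bilinear forms as limits. We reprove it in Lemma~\ref{lem:Lu}, so that no difficulty is left in a citation.

Splitting a filtration by orthogonal complements is a classical device, familiar from orthogonal polynomials and Wick ordering. Etingof and Stryker \cite{ES20}, following Kontsevich, use it to construct short star-products; see Kolb and Yakimov \cite{KY26} for short star-products and quantum symmetric pairs. Wang himself found the rank one basis by imposing orthogonality \cite[\S1.3]{Wa21}. What we add is the comparison with the same projection in the tensor products, which turns this device into a proof in every type.

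\subsection{}

The main theorem is proved in Section~\ref{sec:proj} as Theorem~\ref{thm:main}. In \S\ref{sec:CB} and Section~\ref{sec:PBW} we deduce its consequences for the canonical and PBW bases, along the lines of \cite{Wa21}. As there, the positivity statements in type ADE rely on theorems of Webster \cite{We15} and Kato \cite{Ka14}. Neither these theorems nor canonical bases enter the proof of Theorem~\ref{thm:main}.

\section{An orthogonal construction of the modified quantum group}
\label{sec:proj}

In this section $\U$ is of arbitrary type. We define $\cF_\zeta$ by orthogonal projection and show that it is an isometry with the required limit property.

\subsection{Quantum groups and bilinear forms}

We follow \cite{Lu93}, writing $q$ for $v$. Thus $\U$ is the $\Q(q)$-algebra with generators $E_i,F_i,K_h$ $(i\in\I,\ h\in Y)$ attached to a root datum with weight lattice $X$ and finite index set $\I$, and
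\begin{equation}\label{eq:Delta}
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes\tK_i^{-1}+1\otimes F_i .
\end{equation}
The halves $\U^\pm$ are copies of Lusztig's algebra $\bff$ under $b\mapsto b^\pm$, exchanged by the involution $\omega$. We grade them by $\deg E_i=\deg F_i=1$. Both inherit the nondegenerate symmetric bilinear form of $\bff$, for which $(1,1)=1$ and different degrees are orthogonal. There are linear maps ${}_ir,r_i\colon\U^-\to\U^-$ of degree $-1$ such that, for $y,y'\in\U^-$,
\begin{equation}\label{eq:r}
E_iy-yE_i=\frac{\tK_i\,{}_ir(y)-r_i(y)\tK_i^{-1}}{q_i-q_i^{-1}},
\qquad
(F_iy,y')=\frac{(y,{}_ir(y'))}{1-q_i^{-2}};
\end{equation}
see \cite[1.2.13, 3.1.6]{Lu93}.

Let $\rho$ be the anti-involution of $\U$ with $\rho(E_i)=q_i\tK_iF_i$, $\rho(F_i)=q_i\tK_i^{-1}E_i$ and $\rho(K_h)=K_h$. Call a symmetric bilinear form on a $\U$-module \emph{contravariant} if $(ga,a')=(a,\rho(g)a')$ for all $g\in\U$. Lusztig's form on $\Udot$ \cite[26.1.2]{Lu93} is contravariant, the subspaces $\Udot\one_\zeta$ are mutually orthogonal, and $(y\one_\zeta,y'\one_\zeta)=(y,y')$ for $y,y'\in\U^-$.

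For dominant $\mu$, the integrable highest weight module $L(\mu)=\U^-\eta_\mu$ has a contravariant form with $(\eta_\mu,\eta_\mu)=1$ \cite[19.1.2]{Lu93}. By \eqref{eq:r}, each $\rho(F_i)$ lowers degree in $L(\mu)$. Hence, by contravariance and symmetry,
\begin{equation}\label{eq:deg}
(y\eta_\mu,y'\eta_\mu)=0\quad\text{for homogeneous $y,y'\in\U^-$ of different degrees.}
\end{equation}
The lowest weight module ${}^\omega L(\mu)=\U^+\xi_{-\mu}$ is the same space with the same form, the action being twisted by $\omega$. The product form on ${}^\omega L(\lad)\otimes L(\mu)$ is contravariant, since $\rho\omega=\omega\rho$ and $\Delta\rho=(\rho\otimes\rho)\Delta$.

\subsection{Limits of the forms}

Fix $\zeta\in X$. Let $T=\U^+\otimes\U^-=\bigoplus_{n\ge0}T_n$ be graded by total degree, and put $T_{<n}=\bigoplus_{k<n}T_k$. Each $T_{<n}$ is finite dimensional, and the product form is nondegenerate on it. Set $v_\lad=\xi_{-\lad}\otimes\eta_{\lad+\zeta}$ and define linear maps
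\begin{align*}
\cM&\colon T\longrightarrow\Udot\one_\zeta, & x\otimes y&\mapsto xy\one_\zeta,\\
\pi_\lad&\colon T\longrightarrow{}^\omega L(\lad)\otimes L(\lad+\zeta), & x\otimes y&\mapsto x\xi_{-\lad}\otimes y\eta_{\lad+\zeta}.
\end{align*}
The map $\cM$ is bijective by the triangular decomposition. We put $\Udot_{<n}=\cM(T_{<n})$. By \eqref{eq:Delta},
\begin{equation}\label{eq:halves}
xv_\lad=\pi_\lad(x\otimes1),\qquad yv_\lad=\pi_\lad(1\otimes y)\qquad(x\in\U^+,\ y\in\U^-).
\end{equation}

Here $\lad$ and $\lad+\zeta$ are dominant, and $\lad\to\infty$ means $\langle i,\lad\rangle\to+\infty$ for all $i$. As in \cite{Wa21}, it is understood that this is possible; it is so for every $Y$-regular root datum. Limits of scalars are taken in $\Q((q^{-1}))$, and limits in a finite-dimensional space are taken coordinatewise.

\begin{lem}[{Lusztig \cite[19.3.7, 26.2.3]{Lu93}}]\label{lem:Lu}
For $z,z'\in T$ and $u,u'\in\Udot\one_\zeta$, we have, as $\lad\to\infty$,
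\[
(\pi_\lad(z),\pi_\lad(z'))\to(z,z'),\qquad (uv_\lad,u'v_\lad)\to(u,u').
\]
\end{lem}

\begin{proof}
For the first limit it suffices to show that $(y\eta_\mu,y'\eta_\mu)\to(y,y')$ as $\mu\to\infty$, for $y,y'\in\U^-$. This holds for $y=1$ by \eqref{eq:deg}. With $y''=\tK_i^{-1}r_i(y')\tK_i\in\U^-$, the first formula in \eqref{eq:r} gives
\[
(1-q_i^{-2})\,(F_iy\eta_\mu,y'\eta_\mu)=(y\eta_\mu,{}_ir(y')\eta_\mu)-q_i^{-2\langle i,\mu\rangle}(y\eta_\mu,y''\eta_\mu).
\]
The second formula in \eqref{eq:r} now completes an induction on $\deg y$.

For the second limit, write $u=g\one_\zeta$ with $g\in\U$. By the triangular decomposition, $\rho(g)u'=\sum_k\rho(y_k)y'_k\one_\zeta$ for some $y_k,y_k'\in\U^-$. Contravariance and \eqref{eq:halves} give
\[
(uv_\lad,u'v_\lad)=\sum_k(y_k\eta_{\lad+\zeta},y'_k\eta_{\lad+\zeta})\longrightarrow\sum_k(y_k,y'_k)=(u,u').\qedhere
\]
\end{proof}

We shall use one fact from linear algebra. Suppose that bilinear forms $(\cdot,\cdot)_\lad$ on a finite-dimensional space $W$ converge to a nondegenerate form $(\cdot,\cdot)$. By Cramer's rule, their Gram matrices are eventually invertible and the inverses converge. So, for $a_\lad,a\in W$,
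\begin{equation}\label{eq:Cramer}
(a_\lad,w)_\lad\to(a,w)\ \text{ for all }w\in W\quad\Longrightarrow\quad a_\lad\to a.
\end{equation}

\subsection{Pure tensors as projections}

The following observation drives the proof.

\begin{lem}\label{lem:proj}
For $z\in T_n$ and every $\lad$, we have
\[
\pi_\lad(z)\in\cM(z)v_\lad+\Udot_{<n}v_\lad,\qquad \pi_\lad(z)\perp\Udot_{<n}v_\lad.
\]
\end{lem}

\begin{proof}
The summand $E_i\otimes1$ of $\Delta(E_i)$ sends $\pi_\lad(x\otimes y)$ to $\pi_\lad(E_ix\otimes y)$, while the summand $\tK_i\otimes E_i$ maps $\pi_\lad(T_k)$ into $\pi_\lad(T_{<k})$. Applying monomials in the $E_i$ to $yv_\lad=\pi_\lad(1\otimes y)$, we obtain
\[
\cM(z)v_\lad\in\pi_\lad(z)+\pi_\lad(T_{<n}).
\]
Hence $\Udot_{<n}v_\lad=\pi_\lad(T_{<n})$ by induction on $n$, and the first assertion follows. The second holds because $\pi_\lad(T_n)\perp\pi_\lad(T_{<n})$, by \eqref{eq:deg} applied to both factors.
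\end{proof}

\subsection{The isometry onto $\Udot\one_\zeta$}

The limit property is expressed in two ways in \cite{Wa21}, and we shall prove it in both.

\begin{definition}[{cf.\ \cite[\S2.2, \S2.4]{Wa21}}]
Let $s_\lad\in{}^\omega L(\lad)\otimes L(\lad+\zeta)$ be a family of vectors.
\begin{enumerate}
\item We write $\lim s_\lad=0$ if $(s_\lad,u'v_\lad)\to0$ for every $u'\in\Udot\one_\zeta$.
\item We write $s_\lad=o(1)$ if $s_\lad$ is a finite linear combination of vectors $uv_\lad$ and $\pi_\lad(z)$ whose coefficients are polynomials over $\Q(q)$, without constant term, in the quantities $t_i=q_i^{-2\langle i,\lad\rangle}$. The elements $u\in\Udot\one_\zeta$, $z\in T$ and the polynomials must be independent of $\lad$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
Let $\U$ be of arbitrary type and let $\zeta\in X$.
\begin{enumerate}
\item There is a unique linear map $\cF_\zeta\colon\U^+\otimes\U^-\to\Udot\one_\zeta$ such that
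\begin{equation}\label{eq:GS}
\cF_\zeta(z)\in\cM(z)+\Udot_{<n},\qquad\cF_\zeta(z)\perp\Udot_{<n}\qquad(z\in T_n,\ n\ge0).
\end{equation}
It is an isomorphism. We write $x\fus_\zeta y=\cF_\zeta(x\otimes y)$.
\item For $x,x'\in\U^+$, $y,y'\in\U^-$ and $\zeta'\in X$, we have
\[
(x\fus_\zeta y,\ x'\fus_{\zeta'}y')=\delta_{\zeta,\zeta'}\,(x,x')\,(y,y').
\]
\item For $u\in\Udot\one_\zeta$ and $z\in\U^+\otimes\U^-$, the following are equivalent:
\[
\mathrm{(a)}\ u=\cF_\zeta(z);\qquad
\mathrm{(b)}\ \lim\big(uv_\lad-\pi_\lad(z)\big)=0;\qquad
\mathrm{(c)}\ uv_\lad-\pi_\lad(z)=o(1).
\]
\end{enumerate}
In particular, any two bases $B_1,B_2$ of $\bff$ give a basis of $\Udot$, consisting of the elements $b_1\fus_\zeta b_2:=b_1^+\fus_\zeta b_2^-$ with $b_1\in B_1$, $b_2\in B_2$ and $\zeta\in X$.
\end{thm}

By (1) and (3), either of the conditions (b), (c) has a unique solution $u$ for given $z$, and a unique solution $z$ for given $u$. Thus $\cF_\zeta$ is Wang's map, and the theorem contains \cite[Theorem 2.8]{Wa21} together with \cite[Propositions 2.5 and 2.7]{Wa21}.

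\begin{proof}
Write $\cF=\cF_\zeta$.

(1) and (2). We proceed by induction on the degree $n$, assuming that the form is nondegenerate on $\Udot_{<n}$. This is trivial for $n=0$. Under this assumption, \eqref{eq:GS} has a unique solution $\cF(z)$ for each $z\in T_n$, and it is linear in $z$. By Lemma~\ref{lem:proj} we can choose $a_\lad\in\Udot_{<n}$ with $\pi_\lad(z)=(\cF(z)-a_\lad)v_\lad$. For every $w\in\Udot_{<n}$, the orthogonality in Lemma~\ref{lem:proj} and then Lemma~\ref{lem:Lu} give
\[
(a_\lad v_\lad,wv_\lad)=(\cF(z)v_\lad,wv_\lad)\longrightarrow(\cF(z),w)=0.
\]
So \eqref{eq:Cramer}, applied to the forms $(a,w)_\lad=(av_\lad,wv_\lad)$ on $\Udot_{<n}$, shows that
\begin{equation}\label{eq:key}
\pi_\lad(z)=(\cF(z)-a_\lad)v_\lad\quad\text{with $a_\lad\to0$ in $\Udot_{<n}$.}
\end{equation}
By linearity and the earlier steps, \eqref{eq:key} holds for all $z\in T_{<n+1}$. For $z,z'\in T_{<n+1}$, Lemma~\ref{lem:Lu} now yields
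\[
(z,z')=\lim_{\lad\to\infty}(\pi_\lad(z),\pi_\lad(z'))=(\cF(z),\cF(z')).
\]
Moreover $\cF\colon T_{<n+1}\to\Udot_{<n+1}$ is bijective, since $\cM^{-1}\cF$ is unitriangular. Hence the form is nondegenerate on $\Udot_{<n+1}$, and the induction continues. This proves (1) and (2), as $\Udot\one_\zeta\perp\Udot\one_{\zeta'}$ for $\zeta\ne\zeta'$.

(3). By \eqref{eq:key} and Lemma~\ref{lem:Lu}, for all $u,u'\in\Udot\one_\zeta$ and $z\in T$ we have
\begin{equation}\label{eq:mixed}
(uv_\lad,u'v_\lad)\to(u,u'),\qquad(\pi_\lad(z),u'v_\lad)\to(\cF(z),u').
\end{equation}
This gives (a)$\Leftrightarrow$(b), because the form on $\Udot\one_\zeta$ is nondegenerate. It also gives (c)$\Rightarrow$(b), because $t_i\to0$.

It remains to prove (a)$\Rightarrow$(c). In the vector $\tK_ix\xi_{-\lad}\otimes E_iy\eta_{\lad+\zeta}$, the scalars depending on $\lad$ are $q_i^{-\langle i,\lad\rangle}$ from the first factor and, by \eqref{eq:r}, $q_i^{\pm\langle i,\lad\rangle}$ from the second. Their product is $1$ or $t_i$. So $E_i\pi_\lad(x\otimes y)=\pi_\lad(z')+t_i\pi_\lad(z'')$ with $z',z''\in T$ independent of $\lad$. Starting from \eqref{eq:halves}, we see that $uv_\lad$ is the image under $\pi_\lad$ of a fixed polynomial in the $t_i$ with coefficients in $T$. Its constant term $z_0$ satisfies $uv_\lad-\pi_\lad(z_0)=o(1)$, so $u=\cF(z_0)$ by (c)$\Rightarrow$(a). If (a) holds, then $z=z_0$, and (c) follows.
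\end{proof}

\subsection{The fused canonical basis}\label{sec:CB}

Let $\B$ be the canonical basis of $\bff$, and let $|b|\in\N\I$ be the weight of $b\in\B$. The elements $b_1\fus_\zeta b_2$ with $b_1,b_2\in\B$ form Wang's \emph{fused canonical basis}. Write $(b_1',b_2')<(b_1,b_2)$ if $|b_1'|-|b_2'|=|b_1|-|b_2|$ and $\deg b_k'<\deg b_k$ for $k=1,2$.

By \cite[24.3.3, 25.2.1]{Lu93}, the canonical basis element $b_1\diamondsuit_\zeta b_2$ of $\Udot$ satisfies $(b_1\diamondsuit_\zeta b_2)v_\lad=\pi_\lad(z_\lad)$ for large $\lad$, where
\begin{equation}\label{eq:CB}
z_\lad\in b_1^+\otimes b_2^-+\sum_{(b_1',b_2')<(b_1,b_2)}q^{-1}\Z[q^{-1}]\;b_1'^+\otimes b_2'^-.
\end{equation}
In type ADE these coefficients lie in $\N[q^{-1}]$ by \cite[Corollary 8.9]{We15}.

\begin{thm}[{cf.\ \cite[Theorem 2.9]{Wa21}}]\label{thm:CB}
For $b_1,b_2\in\B$ and $\zeta\in X$, we have
\[
b_1\diamondsuit_\zeta b_2=b_1\fus_\zeta b_2+\sum_{(b_1',b_2')<(b_1,b_2)}P_{(b_1',b_2'),(b_1,b_2)}\;b_1'\fus_\zeta b_2'
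\]
with $P_{(b_1',b_2'),(b_1,b_2)}\in q^{-1}\Z[[q^{-1}]]\cap\Q(q)$. In type ADE these coefficients lie in $q^{-1}\N[[q^{-1}]]$.
\end{thm}

\begin{proof}
Let $z=\cF_\zeta^{-1}(b_1\diamondsuit_\zeta b_2)$, and choose $n$ such that $T_{<n}$ contains $z$ and all the $z_\lad$. For $z'\in T_{<n}$, \eqref{eq:mixed} gives
\[
(\pi_\lad(z_\lad),\pi_\lad(z'))=(\cF_\zeta(z)v_\lad,\pi_\lad(z'))\longrightarrow(\cF_\zeta(z),\cF_\zeta(z'))=(z,z').
\]
Hence $z_\lad\to z$, by Lemma~\ref{lem:Lu} and \eqref{eq:Cramer}. Now use \eqref{eq:CB} and the fact that $q^{-1}\Z[[q^{-1}]]$ and $q^{-1}\N[[q^{-1}]]$ are closed in $\Q((q^{-1}))$.
\end{proof}

\begin{rem}
Fang and He \cite{FH26} show that the coefficients in \eqref{eq:CB} lie in $\N[q^{-1}]$ for every symmetric Cartan datum. With their result in place of Webster's, the same proof gives positivity in all symmetric types.
\end{rem}

\section{The PBW basis of $\Udot$}\label{sec:PBW}

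In this section $\U$ is of finite type. We apply Theorem~\ref{thm:main} to the PBW bases of $\U^\pm$ and end with an example.

\subsection{Orthogonality}

Fix a reduced expression of the longest element of the Weyl group. Let $\Phi^+$ be the set of positive roots and $\KP=\N^{\Phi^+}$. Let $\{E_\mm\}_{\mm\in\KP}$ be the associated PBW basis of $\U^+$, formed by the ordered products of divided powers of root vectors, and let $F_\mm=\omega(E_\mm)$. By \cite[38.2.3]{Lu93},
\begin{equation}\label{eq:norm}
(E_\mm,E_{\mm'})=(F_\mm,F_{\mm'})=\frac{\delta_{\mm,\mm'}}{c_\mm},\qquad c_\mm=\prod_{\beta\in\Phi^+}\prod_{s=1}^{m_\beta}(1-q_\beta^{-2s}),
\end{equation}
where $q_\beta=q_i$ when $\beta$ is conjugate to the $i$th simple root.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{Wa21}}]
The elements $E_\mm\fus_\zeta F_\nn$, for $\mm,\nn\in\KP$ and $\zeta\in X$, form an orthogonal basis of $\Udot$, with dual basis $\{c_\mm c_\nn\,E_\mm\fus_\zeta F_\nn\}$. This basis contains all the elements $E_\mm\one_\zeta$ and $F_\nn\one_\zeta$.
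\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(1),(2) and \eqref{eq:norm}. By \eqref{eq:halves} and Theorem~\ref{thm:main}(3), we have $x\fus_\zeta1=x\one_\zeta$ and $1\fus_\zeta y=y\one_\zeta$, which gives the second.
\end{proof}

\subsection{Expansion of the canonical basis}

One can label $\B=\{b_\mm\}_{\mm\in\KP}$ so that
\begin{equation}\label{eq:R}
b_\mm^+\in E_\mm+\sum_{\mm'\prec\mm}q^{-1}\Z[q^{-1}]\,E_{\mm'},
\end{equation}
for a partial order $\preceq$ on $\KP$ which compares only elements of equal weight \cite{Lu90, Lu93}. Applying $\omega$ gives the same expansion of $b_\mm^-$ in the $F_{\mm'}$. In type ADE the coefficients lie in $\N[q^{-1}]$, by \cite{Lu90} for adapted reduced expressions and by \cite{Ka14} in general.

Order $\KP\times\KP$ by declaring $(\mm',\nn')\le(\mm,\nn)$ if either $(b_{\mm'},b_{\nn'})<(b_\mm,b_\nn)$, or both $\mm'\preceq\mm$ and $\nn'\preceq\nn$.

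\begin{cor}[{cf.\ \cite[Corollary 3.3]{Wa21}}]
For $\mm,\nn\in\KP$ and $\zeta\in X$, we have
\[
b_\mm\diamondsuit_\zeta b_\nn\in E_\mm\fus_\zeta F_\nn+\sum_{(\mm',\nn')<(\mm,\nn)}\big(q^{-1}\Z[[q^{-1}]]\cap\Q(q)\big)\,E_{\mm'}\fus_\zeta F_{\nn'}.
\]
In type ADE one may replace $\Z$ by $\N$.
\end{cor}

\begin{proof}
Substitute \eqref{eq:R} and its image under $\omega$ into Theorem~\ref{thm:CB}, using the bilinearity of $\fus_\zeta$.
\end{proof}

\subsection{An example in rank 1}

Let $\U=\U_q(\mathfrak{sl}_2)$ and $\zeta=m\in\Z$. The space $\Udot_{<2}$ is spanned by $\one_m$, $E\one_m$ and $F\one_m$. The last two are orthogonal to $\one_m$ and to $EF\one_m$ for weight reasons. Since $(\one_m,\one_m)=1$ and $(EF\one_m,\one_m)=(F\one_m,qKF\one_m)=q^{m-1}(F,F)$, the projection \eqref{eq:GS} reads
\[
E\fus_mF=EF\one_m-\frac{q^{m-1}}{1-q^{-2}}\one_m=FE\one_m-\frac{q^{-m-1}}{1-q^{-2}}\one_m .
\]
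This agrees with the element $\mathfrak w_m(1,1)$ computed in \cite[\S3.5]{Wa21}.

\end{document}
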